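# Asymptotics of the spectrum of Hankel matrices generated by functions with branch points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exponential order of the $k$-th singular value of the $n\times n$ Hankel matrix $H_n$, as $k/n\to t\in(0,1)$, whenever the generating function of its entries continues analytically off a set of capacity zero. No positivity is assumed. The result covers every sequence of at most exponential growth that satisfies a linear recurrence with polynomial coefficients. The limit is given by a max–min energy problem on the unit circle and a branch cut that moves with $t$. It connects the Gonchar–Rakhmanov rate at $t=0$ with Stahl's minimal capacity at $t=1$. For real entries we obtain the limiting distributions of the positive and the negative eigenvalues separately, and the leading asymptotics of the characteristic polynomial and of Toeplitz+Hankel determinants.

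## 1 Introduction and preliminaries

The $n\times n$ Hankel and Toeplitz matrices generated by a sequence $h_0,h_1,\dots$ and by a symbol $\phi$ on the unit circle $\mathbb T$ are
$$H_n=\{h_{j+k}\},\qquad T_n[\phi]=\{\phi_{j-k}\},\qquad j,k=0,\dots,n-1,\qquad \phi_k=\int z^{-k}\phi\,dm,$$
where $m$ is normalized arc length on $\mathbb T$. Usually the $h_j$ are the Fourier coefficients of a symbol $w$ on $\mathbb T$, or the moments of a weight $w$ on an interval. We collect them in the function
$$f(z)=\sum_{j\ge0}h_jz^{-j-1}.\tag{1.1}$$

Gharakhloo and Its [11, 12] built a $4\times4$ Riemann–Hilbert formalism for $\det(T_n[\phi]+H_n)$. Their stated main motive was to describe the eigenvalues of $H_n$ for large $n$, as Deift, Its and Krasovsky [6] did for Toeplitz matrices. The characteristic polynomial of $H_n$ is such a determinant, but its model problem is left unsolved in [11, 12].

Much is known about the two ends of the spectrum. For symbols with jumps, $O(\log n)$ eigenvalues stay away from zero; see Widom [25] and [8, 9, 10]. For positive weights, the smallest eigenvalue was found by Szegő [24] and Widom–Wilf [26], and upper bounds for the others are given in [3].

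Approximation theory supplies two further results for functions with branch points. By [1] and the theorem of Gonchar and Rakhmanov [13] (see also [2]), the singular values of the *infinite* matrix decay at a rate fixed by a cut of minimal Green capacity. Stahl's theory of Padé approximation [21, 22], which concerns linear systems with matrix $H_n$, is governed by a cut of minimal logarithmic capacity. That capacity also enters the analysis of noisy Padé approximants in [5].

This paper treats the bulk of the spectrum, which lies between these regimes. For a positive weight, $H_n$ is a Gram matrix, and classical potential theory on the support gives the exponential orders. In general there are exponentially large cancellations and no preferred contour. To our knowledge, no limit law for the bulk was known in that case.

We write $f\in\mathcal A$ if the following hold:

- the series (1.1) converges near infinity;
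- there is a compact set $E\subset\mathbb C$ of logarithmic capacity zero (a *polar* set) such that $f$ continues analytically along every path in $\mathbb C\setminus E$;
- the continuation is not single-valued.

This is Stahl's class. If $|h_j|\le C^{j+1}$ and the $h_j$ satisfy a linear recurrence with polynomial coefficients, then $f$ solves a linear differential equation and one can take $E$ finite. Examples are the Fourier coefficients of step functions, of products of Fisher–Hartwig factors, and of the explicit symbols in [11, Section 4]. Others are the moments of piecewise algebraic weights, real or complex, on bounded intervals in any position relative to $\mathbb T$.

A *cut* is a compact set $K\subset\mathbb C$ with connected complement to which $f$ extends holomorphically. Put
$$U^\mu(z)=-\int\log|z-\zeta|\,d\mu(\zeta),\qquad I(\mu)=\int U^\mu\,d\mu .$$
Define
$$J_K(t)=\inf I(\mu_1+\mu_2),\qquad J(t)=\sup_K J_K(t),\tag{1.2}$$
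where $\mu_1\ge0$ has mass $t$ and lives on $K$, and $\mu_2\ge0$ has mass $1-t$ and lives on $\mathbb T$. The dual quantities are
$$\Psi_K(\tau)=\sup_{0\le t\le1}\big(2\tau t-J_K(t)\big),\qquad \Psi(\tau)=\inf_K\Psi_K(\tau).$$
Let $s_1\ge\dots\ge s_n$ be the singular values of $H_n$, and put
$$\Phi_n(\tau)=\frac1{n^2}\sum_k\log^+(e^{2n\tau}s_k).$$

**Theorem 1.1.** *Let $f\in\mathcal A$. Then $J$ is finite, convex and continuously differentiable on $(0,1)$. If $n\to\infty$ and $k/n\to t\in(0,1)$, then*
$$\frac1n\log s_k(H_n)\to-J'(t),\qquad \frac1{n^2}\log(s_1\cdots s_k)\to-J(t).\tag{1.3}$$
*Moreover, $\Phi_n(\tau)\to\Psi(\tau)$ for every real $\tau$.*

For $\tau\ne0$ we construct a cut $K_\tau$ at which the infimum $\Psi(\tau)$ is attained. The optimal pair $(\mu_1,\mu_2)$ for $\Psi_{K_\tau}(\tau)$ is unique, and we denote it by $(\sigma_\tau,\nu_\tau)$. The measure $\sigma_\tau$ lives on analytic arcs. Its mass $t_\tau=\frac12\Psi'(\tau)$ is the limiting proportion of singular values above $e^{-2n\tau}$.

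If the $h_j$ are real, the $s_k$ are the moduli of the eigenvalues $\lambda_k$, and we can also determine the signs. We then take $E$ symmetric about $\mathbb R$. Let $L_\pm$ be the set of real $x\notin E$ near which $K_\tau$ coincides with the real axis and at which $\mp\operatorname{Im}f(x+i0)>0$.

**Theorem 1.2.** *Let $f\in\mathcal A$ have real coefficients, and let $\tau\neq0$. Then*
$$\lim_{n\to\infty}\frac1n\#\{k:\pm\lambda_k>e^{-2n\tau}\}=\sigma_\tau(L_\pm)+\tfrac12\,\sigma_\tau(\mathbb C\setminus\mathbb R).$$

**Corollary 1.3.** *Let $f\in\mathcal A$ have real coefficients, let $\tau\in\mathbb R$, and let $\phi\in L^\infty(\mathbb T)$. If $\operatorname{Im}\phi$ or $-\operatorname{Im}\phi$ is bounded below by a positive constant, then*
$$\lim_{n\to\infty}n^{-2}\log\big|\det(T_n[\phi]+e^{2n\tau}H_n)\big|=\Psi(\tau).$$
*If $\phi$ is real and bounded below by a positive constant, the same holds with $y\phi$ in place of $\phi$, for almost every real $y$. In particular,*
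$$n^{-2}\log\big|\det(H_n-ye^{-2n\tau})\big|\to\Psi(\tau)-2\tau$$
*for every non-real $y$ and almost every real $y$.*

The case $\tau=0$ includes Hankel weights on intervals that cross $\mathbb T$, a situation raised in [11, Section 5.3].

When $E$ lies in the open unit disc $\mathbb D$, part of the law is explicit and there is a sharp transition. Let $K_0\subset\mathbb D$ be the cut of minimal Green capacity $C_0$, which is unique up to a polar set [21, 2]. Let $\omega$ be its Green equilibrium probability measure, and put
$$\frac1{t_c}=\max_{\zeta\in\mathbb T}\int\frac{1-|z|^2}{|\zeta-z|^2}\,d\omega(z).$$

**Corollary 1.4.** *Let $f\in\mathcal A$ with $E\subset\mathbb D$, and let $k/n\to t\in(0,1)$. Then $\lim s_k(H_n)^{1/k}$ equals the Gonchar–Rakhmanov rate $e^{-2/C_0}$ if $t\le t_c$, and is strictly smaller if $t>t_c$.*

**Remark 1.5.** For large $\tau$, the cut $K_\tau$ has minimal logarithmic capacity and $\sigma_\tau$ is its equilibrium measure (Section 3.3). Theorem 1.2 therefore also gives the asymptotic inertia of $H_n$.

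The cut does move. For $f=((z-a)(z-b))^{-1/2}$ with distinct $a,b\in\mathbb D$, it is the hyperbolic geodesic from $a$ to $b$ for small $\tau>0$, and the straight segment for large $\tau$.

**Remark 1.6.** If $f$ is single-valued off a polar set, Proposition 3.1 gives $s_k^{1/n}\to0$ for $k/n\to t>0$.

Analyticity of the symbol near $\mathbb T$ does not by itself give a limit. Take $0<r<1$, and let $h_j=r^j$ for $j\in\{n_1,n_2,\dots\}$ and $h_j=0$ otherwise, where $n_{i+1}/n_i\to\infty$. For $n=\lfloor n_i/2\rfloor$ the rank of $H_n$ is $o(n)$. For $n=n_i+1$, all but $o(n)$ of the singular values equal $r^{n_i}$.

### 1.1 Outline

In Section 2 we construct $K_\tau$ from a convex obstacle problem for maps into a star-shaped tree whose rays are the branches of $f$. The tools come from the theory of harmonic maps into trees [14, 16] and of segregated densities [4]. Wolf [27] used them to construct quadratic differentials.

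Section 3 proves Theorem 1.1. The upper bound uses products of singular values, following Parfenov [17] and Prokhorov [18]. The lower bound is the main step and rests on a maximum principle. Related arguments on the sheets of a Riemann surface occur in [23], and inequalities of the type (3.3) occur in [7].

Sections 4 and 5 prove the remaining statements, and Section 6 lists open questions.

We use the following standard facts [15, 19, 20]. A star denotes upper semicontinuous regularization.

- Let $a_n$ be subharmonic in a domain and locally uniformly bounded above. Then $(\limsup a_n)^*$ is subharmonic or $\equiv-\infty$, and equals $\limsup a_n$ almost everywhere.
- Unless $a_n\to-\infty$ locally uniformly, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $a$. Along it, $a=(\limsup a_n)^*$, and $\limsup\max_Fa_n\le\max_Fa$ for compact $F$ (Hartogs' lemma).
- Compact polar sets are removable for $H^1$ functions and for subharmonic functions bounded above. They may be ignored in the maximum principle for such subharmonic functions, and they carry no measure of finite energy.
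- For compactly supported probability measures of finite energy, $I(\mu-\mu')\ge0$, with equality only if $\mu=\mu'$.

We also use Stahl's theorem [21] that there is a cut $K_{\min}$ of minimal logarithmic capacity. No cut is polar, because a path can be perturbed to avoid a compact polar set and $f$ is multivalued.

## 2 Construction of the extremal cut

### 2.1 A variational problem on the Riemann surface

Let $\Omega=\mathbb C\setminus E$, and let $X\to\Omega$ be the connected covering formed by the germs of the continuation of $f$. Fix $R_0>1$ with $E\subset\{|z|<R_0\}$. Over $|z|\ge R_0$ the series (1.1) defines the *principal sheet*, which has index $0$.

We adjoin to $X$ one more copy of $\Omega$, with index $*$, and call the result $\widehat X$. Over a disc in $\Omega$, a function $g$ on $\widehat X$ is a countable family $(g_j)$, with one function for each sheet.

Fix $A>\log R_0$, put $R=2e^AR_0^2$, and let $|\tau|\le A$. A *configuration at level $\tau$* is a function $g\in H^1_{\rm loc}(\widehat X)$ such that:

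- **C1** $\ g\ge0$, and $g_ig_j=0$ almost everywhere for $i\ne j$.
- **C2** The function $u=\sum_{j\ne*}g_j-g_*$ lies in $H^1_{\rm loc}(\mathbb C)$, and $\nabla(u-\log^+|z|)\in L^2(\mathbb C)$.
- **C3** Over $|z|>R$, $g$ vanishes on all sheets other than $0$ and $*$.
- **C4** The trace of $u$ on $\mathbb T$ is at most $\tau$.

Thus $g$ selects a branch of $f$ wherever $u>0$. Put $b_j=|u|-2g_j$, and write $x^-=\max(-x,0)$. Almost everywhere,
$$b_*=u,\quad g_j=b_j^-,\quad b_i+b_j\ge0\ \ (i\ne j),\quad |\nabla b_j|^2=|\nabla u|^2=\sum_k|\nabla g_k|^2 .\tag{2.1}$$

We minimize
$$\mathcal F(u)=\frac1{2\pi}\int_{|z|<r}|\nabla u|^2+\frac1{2\pi}\int_{|z|>r}|\nabla(u-\log|z|)|^2-2\int u(r\zeta)\,dm(\zeta)+\log r .\tag{2.2}$$
Expanding the square shows that (2.2) does not depend on $r\ge1$. A compactly supported change of $u$ therefore changes $\mathcal F$ by the change in $\frac1{2\pi}\int|\nabla u|^2$. Put
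$$\Psi_0(\tau)=2\tau+\inf\mathcal F .$$

Taking $r=1$ gives $\Psi_0\ge0$. For $\tau\le-\log R_0$, the function $u=\tau+\log^+|z|$, with $u^+$ placed on the principal sheet, gives $\Psi_0(\tau)=0$. In particular, configurations exist at every level.

**Lemma 2.1.** *The infimum is attained.*

*Proof.* Take a minimizing sequence $g^{(l)}$, with associated functions $u^{(l)}$. By C4 and (2.2) with $r=1$, the Dirichlet integrals of $u^{(l)}-\log^+|z|$ and the means $\int u^{(l)}dm$ are bounded. Hence $u^{(l)}$ is bounded in $H^1_{\rm loc}$, and so is $g^{(l)}$ by (2.1).

Pass to limits $\tilde u$ and $g$, weakly and almost everywhere. Conditions C1 and C3 persist. By Fatou's lemma, $u=\sum_{j\neq*}g_j-g_*$ satisfies $u\le\tilde u$, with equality for $|z|>R$. Moreover,
$$\int_{|z|<R}|\nabla u|^2=\int_{|z|<R}\sum_j|\nabla g_j|^2\le\liminf_l\int_{|z|<R}|\nabla u^{(l)}|^2 .$$
Since $E$ is removable, C2 and C4 follow. Formula (2.2) with $r=R$ shows that $g$ is a minimizer. ∎

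The next lemma is the usual convexity property of maps into trees [14, 16].

**Lemma 2.2.** *Let $g^1,g^2$ be configurations at levels $\tau_1,\tau_2$, and put $d=\sum_j|g^1_j-g^2_j|$. Then $g_j=\frac12(b^1_j+b^2_j)^-$ is a configuration at level $\frac12(\tau_1+\tau_2)$, and*
$$\mathcal F(u)=\tfrac12\mathcal F(u^1)+\tfrac12\mathcal F(u^2)-\frac1{8\pi}\int|\nabla d|^2 .\tag{2.3}$$
*In particular, $\Psi_0$ is convex.*

*Proof.* The inequalities $b_i+b_j\ge0$ give C1 and $u\le\frac12(u^1+u^2)$. For $|z|>R$ we have C3, together with $u=\frac12(u^1+u^2)$ and $d=|u^1-u^2|$. We claim that almost everywhere
$$|\nabla u|^2=\tfrac12|\nabla u^1|^2+\tfrac12|\nabla u^2|^2-\tfrac14|\nabla d|^2 .$$

Wherever $g_j^1>0$ or $g_j^2>0$, we have $d=|b_j^1-b_j^2|$. So on $\{g_j>0\}$ the claim is the parallelogram law for $\nabla b^1_j$ and $\nabla b^2_j$. On the set where all the $g_j$ vanish, $u=0$ and $d=2|u^1|=2|u^2|$, and the claim holds again.

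Conditions C2 and C4 now follow, and (2.3) follows from (2.2) with $r=R$. ∎

### 2.2 The structure of a minimizer

**Proposition 2.3.** *Let $\tau\ne0$. Every minimizer has the following properties.*

- **S1** *$\ u=c-U^\mu$ for a constant $c$ and a compactly supported probability measure $\mu$. Moreover,*
$$\min(0,\tau)\le u\le\tau+\log^+|z|,$$
*and $u=g_0$ near infinity.*
- **S2** *The functions $u$ and $g$ are continuous over $\Omega$, and $K=E\cup\{u\le0\}$ is a cut.*
- **S3** *Let $S=\{z\in\mathbb T:u(z)=\tau\}$. There is a compact polar set $E'\supset E$ such that near each $z_0\notin E'$ there are sheets $i\neq j$ with*
$$b_j=-b_i,\qquad b_k=|b_i|\quad(k\ne i,j).\tag{2.4}$$
*If $z_0\notin S$, then $b_i$ is harmonic near $z_0$. If $z_0\in S$, one can take $i=*$, and $u\ne0$ near $z_0$.*
- **S4** *$\ \mu=\sigma+\nu$, where $\nu=\mu|_S$. The measure $\sigma$ is carried by the* fold arcs*, that is, the analytic arcs $\{b_i=0\}$ in (2.4) with $i,j\ne*$. On them it is absolutely continuous with respect to arc length.*

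*Proof.* Let $j$ be a sheet over a disc $B\subset\Omega$, and let $0\le\eta\in H^1_0(B)$. The *shift towards $j$* replaces $g_j$ by $(b_j-\eta)^-$ and every other $g_i$ by $(g_i-\eta)^+$. It preserves C1 and C2, replaces $b_j$ by $b_j-\eta$, and changes $u$ by at most $\eta$.

Suppose that the shifts by all small smooth $\eta\ge0$ preserve C3 and C4. Then minimality and (2.1) give $\int\nabla b_j\cdot\nabla\eta\le0$, so $b_j$ is subharmonic in $B$.

*Step 1: the potential.* Shifts towards $*$ are always allowed, even over discs that meet $E$. Hence $u$ is subharmonic in $\mathbb C$, and we use its upper semicontinuous representative.

Shifts towards $0$ are allowed over $|z|\ge R_0$, so $b_0$ is subharmonic there. For $|z|>R$ we have $b_0=-u$. Thus $u-\log|z|$ is harmonic there, with finite Dirichlet integral, and so has a limit $c$ at infinity. It follows that $u=c-U^\mu$ with $\mu$ a probability measure.

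The maximum principle and C4 give $u\le\tau+\log^+|z|$. Replacing $g_*$ by $\min(g_*,\tau^-)$ would lower $\mathcal F$ unless $u\ge\min(0,\tau)$, which proves the lower bound.

The function $b_0+\log|z|$ is subharmonic in $|z|\ge R_0$ and bounded at infinity. On $|z|=R_0$ it is at most $A+2\log R_0$, since $b_0\le|u|$. Hence $b_0<0$ for $|z|>R/2$. In that region $u=g_0=-b_0$ is positive and harmonic. This proves S1, and it proves S3 in that region.

*Step 2: points of $\Omega\setminus S$ with $|z|<R$.* The set $S$ is closed. So such a point is the centre of a small disc $B$ that either misses $\mathbb T$ or satisfies $\sup_Bu<\tau$. All small shifts are allowed in $B$, and every $b_j$ is subharmonic there.

We may also compose $g$ with compactly supported diffeomorphisms of $B$. Stationarity of the Dirichlet integral under these says that
$$q=(u_x-iu_y)^2$$
satisfies $\bar\partial q=0$ weakly. So $q$ is holomorphic. By (2.1), $u$ and the $g_j$ are locally Lipschitz in $B$. If $q\equiv0$, they are constant and (2.4) holds.

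Near a point where $q\ne0$, take a conformal coordinate $x+iy$ in which $q\,dz^2=(dx+i\,dy)^2$. In this coordinate $u_y=0$ and $|u_x|=1$ almost everywhere. Each $b_j$ is therefore a convex function of $x$ alone, with slopes $\pm1$. Let the point have $x=0$.

- If $u(0)\ne0$, exactly one $g_i$ is positive nearby. Then $b_j=-b_i$ for all $j\ne i$, and convexity makes these functions linear.
- If $u(0)=0$, then all $b_j(0)=0$. Some $b_i$ is negative at some $x>0$, and convexity forces $b_i=-x$ near $0$. In the same way, some $b_j$ equals $x$ near $0$.

In both cases (2.4) holds with $b_i$ harmonic. The only possible exceptional points are the isolated zeros of $q$.

*Step 3: points $z_0\in S\setminus E$.* If $\tau<0$, then $u\ge\tau$ everywhere. So $u$ is continuous at $z_0$ and negative nearby.

Let $\tau>0$ and $0<\varepsilon<\tau$. Since $\nabla u\in L^2_{\rm loc}$, there are arbitrarily small circles $\partial B$ about $z_0$ on which $u$ and all the $g_j$ are continuous and the oscillation of $u$ is less than $\varepsilon$. The mean of $u$ on $\partial B$ is at least $u(z_0)=\tau$. Hence $u>\tau-\varepsilon$ on $\partial B$, and by connectedness $u=g_j$ on $\partial B$ for a single sheet $j$.

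Shift towards $j$ by $\eta=(b_j+\tau-\varepsilon)^+\in H^1_0(B)$. The new $u$ equals $\max(g_j,\tau-\varepsilon)$ in $B$, so C4 is preserved. The functional drops by $\frac1{2\pi}\int|\nabla\eta|^2$. Hence $\eta=0$, that is, $u=g_j\ge\tau-\varepsilon$ in $B$.

For either sign of $\tau$, then, $u$ is continuous at $z_0$, and (2.4) holds nearby with $i=*$ and $u\ne0$. At nearby points off $S$, both $u$ and $-u=b_j$ are subharmonic, so $u$ is harmonic. The exceptional points of Step 2 therefore form a bounded set with no accumulation point in $\Omega$. Adding them to $E$ gives $E'$ and proves S3.

*Step 4: the cut and the measure.* The set $K$ is compact. Over its complement, the sheet on which $g>0$ is a continuous section of $X$, and it is principal near infinity. A bounded component of the complement is excluded by the maximum principle for $u$. This proves S2.

Since $u$ is bounded below, $\mu$ has finite energy and $\mu(E')=0$. Off $S\cup E'$, the function $u$ is locally harmonic if $*\in\{i,j\}$, and equals $|b_i|$ otherwise. This proves S4. ∎

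### 2.3 The energy and its dependence on $\tau$

Let $\tau\ne0$, take a minimizer, and let $t$ be the mass of $\sigma$. By S4,
$$c-I(\mu)=\int u\,d\mu=\tau(1-t).$$
By (2.2) with $r=1$,
$$\mathcal F(u)=I(\mu-m)-2\int u\,dm=I(\mu)-2c .$$
Consequently,
$$\Psi_0(\tau)=2\tau t-I(\mu),\qquad c=\tau+\tau t-\Psi_0(\tau).\tag{2.5}$$

Let $\mu'=\mu_1+\mu_2$ be a probability measure of finite energy, with $\mu_1$ on $K$ and $\mu_2$ on $\mathbb T$. Write $|\mu_i|$ for the masses. We have $u\le0$ on $K\setminus E$ and $u\le\tau$ on $\mathbb T$, so
$$I(\mu')-I(\mu'-\mu)=2\int U^\mu d\mu'-I(\mu)\ge2c-2\tau|\mu_2|-I(\mu).\tag{2.6}$$
It follows that $2\tau|\mu_1|-I(\mu')\le\Psi_0(\tau)$, with equality only for $(\mu_1,\mu_2)=(\sigma,\nu)$. Thus
$$\Psi_K(\tau)=\Psi_0(\tau).\tag{2.7}$$

**Lemma 2.4.** *For $0<|\tau|<A$ the minimizer is unique, and $\Psi_0'(\tau)=2t$. The function $\Psi_0$ is not affine with slope in $(0,2)$ on any interval.*

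*Proof.* Take $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\chi(\tau)=1$. For small $|\delta|$, the map $s\mapsto s+\delta\chi(s)$ is increasing, fixes $0$, and sends $\tau$ to $\tau+\delta$. So $u+\delta\chi(u)$, with the same choice of sheets, defines a configuration at level $\tau+\delta$. The functional changes by
$$-2\delta\int\chi(u)\,d\mu+O(\delta^2)=-2\delta(1-t)+O(\delta^2).$$
Hence $\Psi_0(\tau+\delta)\le\Psi_0(\tau)+2t\delta+O(\delta^2)$ for both signs of $\delta$. Since $\Psi_0$ is convex, it is differentiable at $\tau$ with derivative $2t$.

Now let $g^1,g^2$ be minimizers at levels $\tau_1\le\tau_2$ of the same sign, with $\Psi_0'=2t$ throughout $[\tau_1,\tau_2]$. By (2.3), $d$ is constant. Evaluating at infinity and using (2.5), we find
$$d=c_2-c_1=(1-t)(\tau_2-\tau_1).$$
For $\tau_1=\tau_2$ this gives uniqueness.

Suppose that $\tau_1<\tau_2$ and $0<t<1$, so that $d>0$. The subset $\{g^1>0\}$ of $X$ is connected by S2, and $|b^2-b^1|=d$ on it. Near infinity $b^2-b^1=-d$. By continuity this holds on the whole subset, so $g^2=g^1+d$ there.

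Since $t>0$, the configuration $g^1$ has a fold arc. Over a point of this arc, two different points of $X$ lie in the closure of $\{g^1>0\}$. At both of them $g^2\ge d>0$, which contradicts C1. ∎

We write $K_\tau,\sigma_\tau,\nu_\tau,t_\tau$ for the objects attached to the minimizer. By convexity, $t_\tau$ is continuous for $\tau\ne0$.

## 3 Asymptotics of the singular values

We identify $\mathbf p\in\mathbb C^n$ with the polynomial $p(z)=\sum p_kz^k$, so that $\|\mathbf p\|$ is the norm of $p$ in $L^2(m)$. Put
$$N_n(\tau)=\#\{k:s_k>e^{-2n\tau}\},\qquad\text{so that}\qquad \Phi_n(\tau)=\frac2n\int_{-\infty}^\tau N_n .$$
The closed $\delta$-neighbourhood of a set $K$ is denoted by $K^\delta$, and $dA$ is area measure.

### 3.1 The upper bound

For a cut $K$, let $G_n$ be the positive matrix defined by
$$\langle G_n\mathbf p,\mathbf p\rangle=\|p\|_G^2=\int|p|^2dm+e^{2n\tau}\int_{K^\delta}|p|^2dA .$$

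**Proposition 3.1.** *We have*
$$\limsup\Phi_n(\tau)\le\limsup n^{-2}\log\det G_n\le\Psi_{K^\delta}(\tau),$$
*and $\Psi_{K^\delta}(\tau)\to\Psi_K(\tau)$ as $\delta\to0$.*

*Proof.* Let $\theta$ be a smooth function, equal to $1$ near $K$ and supported in $K^{\delta}$. The Cauchy–Green formula gives
$$h_j=\int z^jW\,dA,\qquad W=-\tfrac1\pi f\,\bar\partial\theta .\tag{3.1}$$
So $H_n=V^{\mathsf T}WV$, where $V:\mathbb C^n\to L^2(K^\delta)$ sends $\mathbf p$ to $p$. By Horn's inequality for products of singular values,
$$s_1\cdots s_k\le\|W\|_\infty^k\prod_{j\le k}s_j(V)^2 .$$
Therefore $e^{n^2\Phi_n(\tau)}\le C^n\det(\mathrm{Id}+e^{2n\tau}V^*V)=C^n\det G_n$.

By Andréief's formula,
$$\det G_n\le C^n\max\ e^{2n\tau k}\prod_{i<j}|z_i-z_j|^2 ,$$
where the maximum is over $k$ and over systems of $k$ points in $K^\delta$ and $n-k$ points on $\mathbb T$. Truncate the logarithmic kernel at height $M$, pass to weak limits of the two counting measures, and let $M\to\infty$. This gives the bound $\Psi_{K^\delta}(\tau)$.

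The last assertion follows from weak compactness and the lower semicontinuity of $I$. ∎

### 3.2 The lower bound

**Proposition 3.2.** *Let $\tau\neq0$, and let $g$ satisfy C1 and S1–S4, with $\sigma$ of mass $t$. Then for every $\tau'>\tau$,*
$$\liminf_{n\to\infty} N_n(\tau')/n\ge t .$$

*Proof.* Suppose that $N_n(\tau')\le(t-3\varepsilon)n$ along a subsequence, for some $\varepsilon>0$.

*Step 1: a polynomial on which $H_n$ is small.* There is a subspace of dimension at least $(1-t+3\varepsilon)n$ on which $\|H_n\mathbf p\|\le e^{-2n\tau'}\|\mathbf p\|$. For large $n$ it contains a polynomial $p=p^{(n)}$ of norm $1$ that satisfies three further sets of linear conditions:

- $p$ vanishes at $\lfloor(1-t)n\rfloor$ prescribed points, whose counting measures divided by $n$ tend to $\nu$;
- $\deg p\le(1-\varepsilon)n$;
- $\sum_kh_{j+k}p_k=0$ for $n\le j<(1+\varepsilon)n$.

Let $P$ be the polynomial part of $pf$ at infinity, and put $\ell(z)=\sum_{j<n}(H_n\mathbf p)_jz^{-j-1}$. Then
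$$pf-P-\ell=O(z^{-(1+\varepsilon)n}),\qquad |\ell(z)|\le\sqrt n\,e^{-2n\tau'}\max(1,|z|^{-n}),\tag{3.2}$$
where the first relation holds at infinity on the principal sheet.

Along a further subsequence, $\frac1n\log|p|\to a$ in $L^1_{\rm loc}$, with $a$ subharmonic. The limit satisfies
$$a\le(1-\varepsilon)\log^+|z|,\qquad \Delta a\ge2\pi\nu,\qquad\max_{\mathbb T}a=0 .$$
The last relation follows from Hartogs' lemma, since $\max_{\mathbb T}|p|\ge1$.

*Step 2: the remainders on all sheets.* On $X$, define
$$v=\Big(\limsup\tfrac1n\log|pf-P|\Big)^*,\qquad \tilde v=\Big(\limsup\tfrac1n\log|pf-P-\ell|\Big)^*,$$
the second over $z\ne0$. On the sheet $*$, put $v_*=\tilde v_*=a$. These functions are subharmonic or $\equiv-\infty$.

Since $|P(z)|\le C^n\max(1,|z|)^n$, we have $v_j\le C+\log^+|z|$ and $\tilde v_j\le C+\big|\log|z|\big|$. Here $C$ does not depend on the sheet, because the factor $|f_j(z)|^{1/n}$ disappears in the limit.

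Write $\rho_j=pf_j-P$. Then
$$\rho_i-\rho_j=(f_i-f_j)p,\qquad (f_j-f_k)\rho_i+(f_k-f_i)\rho_j+(f_i-f_j)\rho_k=0 .$$
The differences $f_i-f_j$ do not depend on $n$ and have only isolated zeros. So for any three distinct sheets, $*$ included,
$$v_k\le\max(v_i,v_j).\tag{3.3}$$
This holds first almost everywhere, and then everywhere by subharmonicity. The same inequality holds for $\tilde v$.

*Step 3: comparison with the configuration.* Put
$$Z=\tau+\sup_k(v_k-b_k),\qquad \tilde Z=\tau+\sup_k(\tilde v_k-b_k),$$
where $k$ runs over all sheets of $\widehat X$. Near a point $z_0\notin E'$, (2.4) and (3.3) reduce the supremum to two terms:
$$Z=\tau+\max(v_i-b_i,\ v_j+b_i).$$

If $z_0\notin S$, then $b_i$ is harmonic, and $Z$ is subharmonic near $z_0$. If $z_0\in S$, the two terms are $a-u$ and $v_j+u$. The second is subharmonic. So is the first, because $\Delta u=2\pi\nu\le\Delta a$ near $z_0$.

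Since $|b_k|=|u|$ is locally bounded, $Z$ is bounded above near $E'$. It therefore extends to a subharmonic function in $\mathbb C$. In the same way, $\tilde Z$ is subharmonic in $\mathbb C\setminus\{0\}$.

*Step 4: the maximum principle.* Near infinity the two relevant sheets are $*$ and $0$. By (3.2) and the Schwarz lemma, $\tilde v_0\le C-(1+\varepsilon)\log|z|$ there. Hence
$$\tilde Z=\tau+\max(a-u,\ \tilde v_0+u)\le C-\varepsilon\log|z|\to-\infty .$$

Put $\beta=\tau'-\tau>0$. For $k\ne*$ we have $-b_k\le u\le\tau+\log^+|z|$. The bound on $\ell$ in (3.2) then gives
$$Z\le\max(\tilde Z,\kappa),\qquad\tilde Z\le\max(Z,\kappa),\qquad \kappa=-2\beta+\big|\log|z|\big| .$$
Thus $\max(Z,-\beta)=\max(\tilde Z,-\beta)$ in an annulus about $\mathbb T$.

Use the first of these functions inside $\mathbb T$ and the second outside. The result is subharmonic in $\mathbb C$ and equals $-\beta$ near infinity. Hence $Z\le-\beta$ on $\mathbb T$.

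On the other hand, $Z\ge\tau+a-u$ off $E'$, and by taking area means this holds everywhere. At a point of $\mathbb T$ where $a=0$, this gives $Z\ge0$, a contradiction. ∎

### 3.3 Proof of Theorem 1.1

By Proposition 3.2 and the continuity of $t_\tau$, we have $\liminf N_n(\tau)/n\ge t_\tau$ for $0<|\tau|<A$. We integrate this using Fatou's lemma and Lemma 2.4, and then apply Proposition 3.1 and (2.7):
$$\Psi_0(\tau)=\int_{-A}^\tau2t_s\,ds\le\liminf\Phi_n(\tau)\le\limsup\Phi_n(\tau)\le\Psi(\tau)\le\Psi_{K_\tau}(\tau)=\Psi_0(\tau).$$
All the functions $\Phi_n$ and $\Psi_K$ are $2$-Lipschitz, and $A$ can be taken arbitrarily large. So $\Phi_n\to\Psi$ locally uniformly on $\mathbb R$. By uniqueness, the minimizers do not depend on $A$.

Since the $\Phi_n$ are convex, their derivatives converge as well:
$$N_n(\tau)/n\to t_\tau\qquad(\tau\ne0).\tag{3.4}$$

Next we find the range of $\Psi'$. We know that $\Psi=0$ for $\tau\le-\log R_0$. Testing with the equilibrium measure of $K$ gives $\Psi_K(\tau)\ge2\tau+\log\operatorname{cap}K$. Hence
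$$\Psi(\tau)\ge2\tau+\log\operatorname{cap}K_{\min}.$$
Equality holds once $\tau$ exceeds the maximum on $\mathbb T$ of the Green function of $K_{\min}$ with pole at infinity: apply (2.6) with this Green function in place of $u$. For such $\tau\ne0$ we have $t_\tau=1$, and by (2.5) $\sigma_\tau$ is the equilibrium measure of a cut of minimal capacity. This is the assertion of Remark 1.5.

Each $J_K$ is finite and convex. So for $0<t<1$,
$$J(t)=\sup_K\sup_\tau\big(2\tau t-\Psi_K(\tau)\big)=\sup_\tau\big(2\tau t-\Psi(\tau)\big).$$
The slope of $\Psi$ runs from $0$ to $2$, and by Lemma 2.4 it is not constantly equal to $2t$ on any interval. The last supremum is therefore attained at a unique point $\tau(t)$. Consequently $J$ is finite, convex and $C^1$, with $J'(t)=2\tau(t)$.

If $\tau_1<\tau(t)<\tau_2$ and $\tau_1,\tau_2\ne0$, then $t_{\tau_1}<t<t_{\tau_2}$. By (3.4),
$$e^{-2n\tau_2}<s_k\le e^{-2n\tau_1}$$
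for large $n$. This proves the first limit in (1.3).

Finally, write $s_k=e^{-2n\tau_n}$, so that $\tau_n\to\tau(t)$. Then
$$n^{-2}\log(s_1\cdots s_k)=\Phi_n(\tau_n)-2\tau_nk/n\to-J(t).\qquad∎$$

## 4 Real symbols: signs of the eigenvalues and Toeplitz+Hankel determinants

### 4.1 Proof of Theorem 1.2

Complex conjugation acts on $X$ and on configurations. By uniqueness, the minimizer is symmetric, and so are $K=K_\tau$ and $\sigma=\sigma_\tau$.

A connected fold arc either lies in $\mathbb R$ or meets it in a discrete set. On a real fold arc, the function $\varrho(x)=-\frac1\pi\operatorname{Im}f(x+i0)$ is a constant multiple of the difference of two distinct branches, so its zeros are isolated. Hence $\sigma(\mathbb R\setminus(L_+\cup L_-))=0$. The two limits claimed in the theorem, which we call $t^+$ and $t^-$, therefore add up to $t_\tau$.

By (3.4), and since we may replace $f$ by $-f$, it suffices to prove
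$$\limsup\frac1n\#\{k:\lambda_k<-e^{-2n\tau}\}\le t^- .\tag{4.1}$$

Put $\Gamma=\partial K\setminus L_+$ and $F=\Gamma\cap\{\operatorname{Im}z\le0\}$. These sets are compact, and $\Gamma=F\cup\overline F$, where the bar denotes reflection in $\mathbb R$. Also $u=0$ on $F\setminus E$, and $\mu(F)=t^-$.

*Step 1: polynomials that are small near $F$.* Fix $\varepsilon>0$ and a bounded open set $O\supset F$ with $\mu(O)\le t^-+\varepsilon$. By Evans' theorem [19], there is a probability measure $\rho$ on $O$ whose potential is $+\infty$ on $F\cap E$. We may assume that $\rho$ charges every component of $O$.

Let $G^\rho>0$ be its Green potential in $O$. The function $u-\varepsilon G^\rho$ is upper semicontinuous in $O$ and negative on $F$. So there are $\gamma>0$ and a neighbourhood $O'\subset O$ of $F$ such that
$$u-\varepsilon G^\rho\le-2\gamma\quad\text{on }O'.$$

Let $\mathcal W_n$ be the space of polynomials of degree less than $n$ that vanish at $\lfloor n(\mu(O)+\varepsilon)\rfloor$ prescribed points. We choose the points so that their counting measures divided by $n$ tend to $\mu|_O+\varepsilon\rho$. Take $\delta$ so small that $F^\delta\subset O'$, and form $\|\cdot\|_G$ with this $\delta$. We claim that for large $n$,
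$$\max_{F^{\delta/2}}|p|\le e^{-n(\tau+\gamma)}\|p\|_G\qquad(p\in\mathcal W_n).\tag{4.2}$$

Suppose not. Take counterexamples with $\|p\|_G=1$, and a subharmonic limit $a$ of $\frac1n\log|p|$. The mean value inequality gives
$$|p|\le C_\delta e^{-n\tau}\|p\|_G\quad\text{on }K^{\delta/2}.\tag{4.3}$$
So $a\le-\tau$ on $K$, and also $a\le\log^+|z|$.

The function $a+\tau-u$ is bounded above and subharmonic off $\{u=0\}\cup S\cup E$. It is nonpositive at the points of this set that are not in $E$. Hence it is nonpositive everywhere.

In $O$ it is subharmonic, with Riesz measure at least $\varepsilon\rho$. So $a+\tau-u\le-\varepsilon G^\rho$ there. Thus $a\le-\tau-2\gamma$ on $O'$, and Hartogs' lemma gives a contradiction. This proves (4.2).

*Step 2: the quadratic form on $\mathcal W_n$.* Let $0\le\theta\le1$ be smooth, equal to $1$ near $\Gamma$, and supported in $\Gamma^{\delta/2}$. Apply the Cauchy–Green formula to $(1-\theta)f$, extended by zero to $K\setminus L_+$. This gives
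$$\langle H_n\mathbf p,\mathbf p\rangle=\int_{L_+}|p|^2(1-\theta)\varrho\,dx+\int p(z)\overline{p(\bar z)}\,W\,dA ,$$
with $W$ bounded and supported in $\Gamma^{\delta/2}$.

The first term is nonnegative. In the second term, one of $z$ and $\bar z$ lies in $F^{\delta/2}$. By (4.2) and (4.3),
$$e^{2n\tau}\langle H_n\mathbf p,\mathbf p\rangle\ge-C_\delta e^{-n\gamma}\|p\|_G^2\qquad(p\in\mathcal W_n).\tag{4.4}$$

*Step 3: non-degeneracy.* For all real $x$ we have $\int_1^2\log|x+y|\,dy\ge\log^+|x|-C$. So there is $y_n\in[1,2]$ such that $Q_n=e^{2n\tau}H_n+y_n\mathrm{Id}$ satisfies
$$\log|\det Q_n|\ge n^2\Phi_n(\tau)-Cn .$$

Put $\tilde Q_n=G_n^{-1/2}Q_nG_n^{-1/2}$. By (3.1) and the symmetry of $K$, we have $\|\tilde Q_n\|\le C_\delta$. By Theorem 1.1 and Proposition 3.1,
$$\log|\det\tilde Q_n|\ge-n^2(e_\delta+o(1)),\qquad e_\delta=\Psi_{K^\delta}(\tau)-\Psi_K(\tau).$$
Hence at most $(2e_\delta/\gamma+o(1))n$ eigenvalues of $\tilde Q_n$ have modulus at most $e^{-n\gamma/2}$. By (4.4) and the min–max principle, at most $(t^-+2\varepsilon)n$ of its eigenvalues are less than $-e^{-n\gamma/2}$.

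By Sylvester's law of inertia, the number of negative eigenvalues of $\tilde Q_n$ is $\#\{k:\lambda_k<-y_ne^{-2n\tau}\}$. This differs from the count in (4.1) by $o(n)$, by (3.4) and the continuity of $t_\tau$. So the left side of (4.1) is at most
$$t^-+2\varepsilon+2e_\delta/\gamma .$$
The number $\gamma$ does not depend on $\delta$. Letting $\delta\to0$ and then $\varepsilon\to0$ proves (4.1). ∎

### 4.2 Proof of Corollary 1.3

Put $M=e^{2n\tau}H_n$ and $B=T_n[\phi]+M$. In the first case, the imaginary part of $B$ is $T_n[\operatorname{Im}\phi]$, so $\|Bx\|\ge c\|x\|$. Since $\|T_n[\phi]\|\le\|\phi\|_\infty$, the norms $\|Bx\|$ and $(\|x\|^2+\|Mx\|^2)^{1/2}$ are comparable, uniformly in $n$. Hence
$$\log|\det B|=n^2\Phi_n(\tau)+O(n).$$

In the second case, let $x_k$ be the eigenvalues of $T_n[\phi]^{-1/2}MT_n[\phi]^{-1/2}$. They are real, and their moduli, in decreasing order, are comparable to $e^{2n\tau}s_k$.

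By the Borel–Cantelli lemma, almost every real $y$ satisfies $\min_k|y+x_k|\ge n^{-3}$ for all large $n$. For such $y$,
$$\log|\det(yT_n[\phi]+M)|=n^2\Phi_n(\tau)+O(n\log n).$$
Theorem 1.1 completes the proof in both cases. ∎

## 5 Singularities inside the unit disc

We now prove Corollary 1.4.

*Small $\tau$.* Here $|h_j|\le Cr^j$ for some $r<1$. So the infinite matrix $H_\infty$ is within $Cr^n$ of $H_n\oplus0$ in norm. Let $N(T)$ be the number of singular values of $H_\infty$ above $e^{-2T}$. For $0<2\tau<\log(1/r)$ and large $n$,
$$N(n\tau-1)\le N_n(\tau)\le N(n\tau).$$
By (3.4), $N(T)/T\to t_\tau/\tau$. Hence $t_\tau=C_1\tau$ and $\Psi(\tau)=C_1\tau^2$ for these $\tau$, with $C_1$ a constant.

Fix one such $\tau$. By (2.5), $c=\tau$. The maximum principle at infinity then gives $u=\tau+\log|z|$ for $|z|\ge1$. So $K_\tau\subset\mathbb D$, and in $\mathbb D$ the function $\tau-u$ is the Green potential of $\sigma_\tau$.

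We have $\sigma_\tau\neq0$, since otherwise $K_\tau=E$ would be a polar cut. The Green potential equals $\tau$ on $K_\tau\setminus E$. Thus $K_\tau$ has Green capacity $C_1>0$, and $\sigma_\tau/t_\tau$ is its Green equilibrium measure.

*Comparison with Green energy.* Let $K\subset\mathbb D$ be any cut, with Green capacity $C(K)$ and Green equilibrium measure $\omega_K$. Write $I_G$ for Green energy in $\mathbb D$, and use a hat for balayage onto $\mathbb T$. Then
$$I(\mu_1+\mu_2)=I_G(\mu_1)+I(\hat\mu_1+\mu_2).$$
The last term is nonnegative, and it vanishes only if $\hat\mu_1+\mu_2=m$. Therefore
$$J_K(t)\ge t^2/C(K),\qquad\text{with equality if and only if }t\hat\omega_K\le m.\tag{5.1}$$

For small $t$ we have $J(t)=t^2/C_1$. So (5.1) shows that $K_\tau$ has minimal Green capacity. Hence $C_1=C_0$ and $\sigma_\tau=t_\tau\omega$. The condition $t\hat\omega\le m$ is exactly $t\le t_c$.

*The range $t\le t_c$.* Let $0<\tau_1\le t_c/C_0$, and put $t_1=C_0\tau_1$. Define $u_1=(\tau_1/\tau)u$ in $\mathbb D$ and $u_1=\tau_1+\log|z|$ outside, keeping the same choice of sheets. The Riesz measure of $u_1$ is
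$$t_1\omega+(m-t_1\hat\omega),$$
which is positive. So S1–S4 hold at level $\tau_1$.

Proposition 3.2 gives $t_{\tau_1}\ge C_0\tau_1$. Hence $\Psi(\tau_1)\ge C_0\tau_1^2$ throughout this range. The reverse inequality follows from (5.1). Thus $J'(t)=2t/C_0$ for $t\le t_c$.

*The range $t>t_c$.* Since $s_k(H_n)$ is nondecreasing in $n$, (1.3) shows that $J'(t)/t$ is nondecreasing in $t$. If $J'(t)=2t/C_0$ for some $t>t_c$, the same equality would hold for all smaller $t$. Then $J(t)=t^2/C_0$, contradicting the strict inequality in (5.1). So $J'(t)>2t/C_0$ for $t>t_c$.

The corollary follows, since $s_k^{1/k}\to e^{-J'(t)/t}$. ∎

## 6 Remaining open questions

### 6.1 Strong asymptotics

Our results give exponential orders only. They do not give prefactors, eigenvalue spacings, or the behaviour of the $o(n)$ eigenvalues at either end of the spectrum. We expect that, for finitely many algebraic branch points, $u$ is the real part of the $g$-function needed in a steepest descent analysis of the problem in [11] at $|\lambda|=e^{-2n\tau}$. We have not carried out that analysis.

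### 6.2 Eigenvalues for complex entries

For complex $h_j$, Theorem 1.1 describes the singular values. For the eigenvalues it gives only the upper bounds on products that follow from Weyl's inequalities. The characteristic polynomial couples $z$ with $1/z$ rather than with $1/\bar z$. We therefore expect a different extremal problem, in which the circle $\mathbb T$ is deformed as well.
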